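\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\operatorname{sech}}

\title{Why Noise due to Interacting Two Level Systems\\
Does Not Saturate at the Slowest Tunneling Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent two level systems in a glass produce 1/f noise that levels off
at their lowest relaxation rate. Here we ask what happens when they
interact. We treat the many body master equation with one phonon flips and
random $1/r^3$ couplings, and make no mean field approximation. We prove
that: (1) for a flat distribution of asymmetries, interactions of any
strength conserve the total noise power and can only slow the decay of the
autocorrelation function; (2) the spectrum is the sum of a single particle
term and a pair term, with an error bound that is uniform in frequency and
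holds in the thermodynamic limit; and (3) for weak coupling the noise does
not saturate at the lowest single particle rate. It passes through a
shoulder and rises again as $1/(f\ln(1/f))$, with an amplitude that we find
in closed form. Finally we discuss what this means for measurements of the
minimum tunneling matrix element.
\end{abstract}

\section{INTRODUCTION}

How slow is the slowest two level system (TLS) in a glass? Yu \cite{Yu04}
proposed that noise could answer this question. If the tunneling matrix
element has a lower bound $\Delta_o^{min}$, then the 1/f polarization noise
of independent TLS turns white below the corresponding relaxation rate. She
also added an interaction term to the rate of each TLS, and found that the
spectrum hardly changed and still saturated. However, she pointed out that
this shortcut is not legitimate, because the rates that enter the spectrum
are those of the normal modes of the whole interacting system. In this paper
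we find the noise from those modes. The 1/f law survives, but the saturation
does not.

Several approaches to interacting TLS are available. Expanding in pairs is a
well known idea. It was used by Burin and Kagan for collective relaxation
\cite{BurinKagan} and by Burin for the dipole gap \cite{Burin95} (see also
Ref.~\cite{Carruzzo94}), without a rigorous bound on what is left out. Asban
{\it et al.} \cite{Asban} studied essentially our model in mean field
theory, where each TLS still has a single rate. Mickelsen, Carruzzo and Yu
\cite{Mickelsen} obtained 1/f noise from simulations of a nearest neighbor
spin glass. Theories of resonator noise \cite{Faoro,Burin15} treat a
different effect, the spectral diffusion of resonant TLS. The idea that
clusters can outlast every single defect is familiar from Griffiths phases
\cite{Randeria}, and it has been used to argue for 1/f noise at very low
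frequencies in hopping conductors \cite{Burin06}. The closest rigorous work
bounds spectral gaps and mixing times of random field Ising models in which
each spin has a bounded number of neighbors \cite{ElAlaoui,Han}. It does not
give the spectrum, and it does not cover $1/r^3$ couplings, whose absolute
sum diverges.

To our knowledge, the error bound for the pair expansion and the law for the
noise below the cutoff are both new. We state the results in
Section~\ref{sec:results} and prove them in Sections~\ref{sec:modes} and
\ref{sec:tail}. Section~\ref{sec:expt} is about experiments and the limits
of the model.

\subsection{Noise and Normal Modes}

Consider a system that hops between configurations $s$ according to a master
equation obeying detailed balance with respect to $P(s)$. Observables relax
as $e^{-Kt}$. The operator $K$ is nonnegative and self-adjoint in the inner
product $(f,g)=\sum_sP(s)f^*(s)g(s)$. Its eigenfunctions are the normal
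modes and its eigenvalues are their rates. The noise power of a quantity $p$
is twice the Fourier transform of the autocorrelation function of
$\delta p=p-\langle p\rangle$:
\begin{equation}
S(\omega)=\frac{4}{\omega}\big(\delta p,\phi(K/\omega)\,\delta p\big),
\qquad \phi(z)=\frac{z}{1+z^2}.
\label{eq:S}
\end{equation}
For $N$ two level systems this is a sum of $2^N-1$ Lorentzians.

\subsection{Model of Interacting Two Level Systems}

We consider the slow TLS, those with $\Delta_o\ll k_BT$, and describe each
one by an Ising spin $s_i=\pm1$ that tells us which well is occupied. The
equilibrium distribution is
\begin{equation}
P(s)\propto\exp\Big(\sum_ih_is_i+\sum_{i<j}J_{ij}s_is_j\Big).
\end{equation}
Here $h_i=\Delta_i/2k_BT$, where $\Delta_i$ is the asymmetry energy. Spins
flip one at a time by emitting or absorbing a phonon. If flipping spin $i$
costs an energy $\xi k_BT$, including the interaction with the instantaneous
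state of all the other spins, then the flip occurs at the rate
\begin{equation}
\frac{\Gamma_i}{2}\,\frac{\xi}{e^{\xi}-1},
\qquad \Gamma_i\propto\Delta_{o,i}^2\,T .
\label{eq:rate}
\end{equation}
An isolated TLS therefore relaxes at the usual one phonon rate
$\Gamma h\coth h$, which is never less than $\Gamma$.

The following random quantities are all independent.
\begin{itemize}
\item The positions form a Poisson process of density $n$ in a periodic cube
of volume $V$.
\item As in the standard model \cite{AHV,Phillips}, $h_i$ is uniform on
$[-D,D]$, where $D=\Delta^{max}/2k_BT$, and $\ln\Gamma_i$ is uniform between
$\ln\Gamma_{min}$ and $\ln\Gamma_{max}$. We set
$W=\ln(\Gamma_{max}/\Gamma_{min})$.
\item The coupling is $J_{ij}=g_{ij}/(k_BTr_{ij}^3)$, with its magnitude
capped at $J_m$ at short distances. The $g_{ij}$ have any symmetric
distribution with a finite mean magnitude $g$. (Ref.~\cite{Asban} uses a
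Gaussian.)
\item The polarization is $p=\sum_ip_is_i$. The dipole components $p_i$ have
mean zero and mean square $p_o^2$.
\end{itemize}
We write $\E$ for the average over this disorder. With
$\bar P=n/\Delta^{max}$ the density of states, the dimensionless coupling is
\begin{equation}
\chi=\frac{8\pi}{3}\,\bar Pg ,
\end{equation}
which does not depend on temperature. As $V\to\infty$, the mean number of
neighbors of a given TLS with $|J_{ij}|$ in the range $dJ$ increases to
$\chi D\,\mu(dJ)$, where
\begin{equation}
\mu(dJ)=\frac{dJ}{J^2}\ \text{ on }(0,J_m),\quad
\text{plus a weight }\frac1{J_m}\text{ at }J=J_m .
\label{eq:mu}
\end{equation}

Except in Result 1 below, we assume $\chi<1$ and
\begin{equation}
1\le J_m\le \frac D8,\qquad D\ge2\ln\frac1\chi,\qquad
\chi\Lambda^2<1,\quad\text{where }\Lambda=2+\ln\frac{J_m}{\chi}.
\label{eq:assume}
\end{equation}
The first two conditions say that the band of asymmetries is wide. The last
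one involves the temperature only through a logarithm, so the typical
coupling between neighbors may be much larger than $k_BT$. The letter $C$
and the symbol $O(\cdot)$ will refer to numerical constants that depend on
no parameter.

To average a sum over TLS we use the Mecke formula \cite{Last}. It says that
the mean of a sum over Poisson points equals $n$ times the integral, over the
position of one extra point added to the process, of the mean summand for
that point. Cross terms in Eq.~(\ref{eq:S}) vanish on averaging over the
$p_i$. So we need only follow one added TLS, which we label $0$:
\begin{equation}
\E S(\omega)=8V\bar Pp_o^2k_BT\,\frac{F(\omega)}{\omega},\qquad
F=D\,\E\Psi,\qquad
\Psi=\big(\delta s_0,\phi(K/\omega)\,\delta s_0\big).
\label{eq:F}
\end{equation}
Constant $F$ means 1/f noise, and $F\propto\omega$ means saturation. From now
on $F$ denotes any limit point as $V\to\infty$. We write
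$v=(\delta s_0,\delta s_0)$ for the variance of the spin we are following.

\section{1/f NOISE AND ITS LOW FREQUENCY CUTOFF}
\label{sec:results}

\subsection{Independent Two Level Systems}

For an isolated TLS, $\Psi$ equals
$\Psi_1(h)=\sech^2\!h\;\phi(\Gamma h\coth h/\omega)$. For a wide band we get
the standard result \cite{Yu04,Constantin}, here with the thermal factor
$\sech^2h$ included:
\begin{equation}
F_1(\omega)=\frac12\,\E\int_{-\infty}^{\infty}dh\,\Psi_1(h).
\end{equation}
For $\Gamma_{min}\ll\omega\ll\Gamma_{max}$ this gives $F_1\simeq\pi/2W$. At
all frequencies $F_1\le\omega/(W\Gamma_{min})$, so the noise saturates below
$\Gamma_{min}$. Any theory that merely shifts the asymmetry of each TLS, or
adds to its rate, also has no modes slower than $\Gamma_{min}$.

\subsection{Coupled Two Level Systems}

Our first result needs no small parameter.

\medskip\noindent{\bf Result 1.} {\it In any finite system, for arbitrary
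couplings, rates, and fields $h_i$ with $i\ne0$, and for all $t\ge0$,
\begin{equation}
\int_{-\infty}^{\infty}dh_0\,\langle\delta s_0(t)\delta s_0(0)\rangle\ \ge\
\int_{-\infty}^{\infty}dh\,\sech^2\!h\;e^{-t\Gamma_0h\coth h},
\label{eq:R1}
\end{equation}
with equality at $t=0$.}\medskip

To see how much slower the decay becomes, consider an isolated pair with
fields $h_1,h_2$, rates $\Gamma_1,\Gamma_2$ and coupling $J$. Let $\Psi_2$ be
the value of $\Psi$ for its first spin. Finding it is a $4\times4$ matrix
problem. Define $\bar h$ by $\tanh\bar h=\langle s_1\rangle$, and subtract the
noise of a single TLS with field $\bar h$ and rate $\Gamma_1$:
\begin{equation}
\Phi(h_1,h_2,J)=\Psi_2-\Psi_1(\bar h),\qquad
I(J)=\iint_{\mathbb R^2}dh_1dh_2\,\Phi .
\end{equation}
The function $I$ is even, as we see by reversing $s_2$ and $h_2$. The pair
term is
\begin{equation}
F_2(\omega)=\frac14\int\mu(dJ)\,\E I(J),
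\end{equation}
where the average is over the two rates.

\medskip\noindent{\bf Result 2.} {\it Under the conditions (\ref{eq:assume}),
for every $\omega>0$,
\begin{equation}
\big|F(\omega)-F_1(\omega)-\chi F_2(\omega)\big|\le C\Lambda\chi^{3/2},
\qquad |F_2(\omega)|\le C\Lambda .
\label{eq:R2}
\end{equation}}

In particular the 1/f law keeps its standard amplitude when
$\chi\Lambda W\ll1$. Below the cutoff, however, $F_1$ dies away and the pair
term takes over. Let $\ell=\ln(\Gamma_{min}/\omega)$ and
\begin{equation}
F_{tail}(\omega)=\frac{\pi\chi}{W}
\left[\Big(1+\frac{\ell}{W}\Big)\ln\Big(1+\frac{W}{\ell}\Big)-1\right].
\label{eq:tail}
\end{equation}

\medskip\noindent{\bf Result 3.} {\it Let $\chi\to0$ and
$\ell/\ln\Lambda\to\infty$. The other parameters may vary in any way allowed
by (\ref{eq:assume}) and by $\ell+W\le J_m$. Then
\begin{equation}
F(\omega)\ge(1-o(1))\,F_{tail}(\omega).
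\label{eq:R3a}
\end{equation}
If in addition $(\ell+W)\Lambda\sqrt\chi\to0$, then
\begin{equation}
F(\omega)=F_1(\omega)+(1+o(1))\,F_{tail}(\omega).
\label{eq:R3b}
\end{equation}}

For $\ell\gg W$ we have $F_{tail}\simeq\pi\chi/2\ell$, which corresponds to
\begin{equation}
\E S(\omega)\simeq
\frac{4\pi\chi\,V\bar Pp_o^2k_BT}{\omega\,\ln(\Gamma_{min}/\omega)} .
\label{eq:flnf}
\end{equation}
The range of validity is wide. For example, if $J_m=1/\chi$ and $W$ is fixed,
Eq.~(\ref{eq:R3b}) holds down to $\omega=\Gamma_{min}\exp(-\chi^{-1/3})$, and
the lower bound holds down to $\omega=\Gamma_{max}\exp(-1/\chi)$.

\section{NORMAL MODES OF THE INTERACTING SYSTEM}
\label{sec:modes}

We cannot diagonalize $K$, but we do not have to. We will show that the noise
of a small cluster is close to that of an isolated cluster whenever the {\it
equilibrium} state of the other spins is insensitive to the state of the
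cluster. This is true no matter how quickly or slowly the other spins move.
What remains is a static problem.

\subsection{A Cluster and Its Surroundings}

By Eq.~(\ref{eq:rate}), for real $u$,
\begin{equation}
(u,Ku)=\sum_e\kappa_e(\nabla_eu)^2,\qquad
\kappa_e=\frac{\Gamma_i}{2}\,m\big(P(s),P(s')\big).
\label{eq:form}
\end{equation}
The sum is over edges $e=\{s,s'\}$, which are pairs of configurations that
differ in one spin $i$. Here $\nabla_eu=u(s)-u(s')$ and
\begin{equation}
m(x,y)=\frac{xy\ln(x/y)}{x-y}
=\int_0^1dq\,\Big[\frac qx+\frac{1-q}{y}\Big]^{-1}.
\label{eq:m}
\end{equation}
The function $m$ is increasing in each argument and homogeneous of degree
one, and $m\ge\min(x,y)$. We can think of $\kappa_e$ as a conductance.

Let $A$ be the cluster $\{0\}$ or $\{0,l\}$. Write $a$ for its configuration
and $\eta$ for that of all the other spins, so that $P(s)=w_a\nu_a(\eta)$.
Here $w$ is the equilibrium distribution of the cluster and $\nu_a$ is the
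conditional distribution of the rest. We measure the sensitivity of the
surroundings by
\begin{equation}
\epsilon_A=\sum_\eta\Big(\sqrt{\nu_{>}(\eta)}-\sqrt{\nu_{<}(\eta)}\Big)^2,
\qquad \nu_>=\max_a\nu_a,\quad\nu_<=\min_a\nu_a .
\label{eq:eps}
\end{equation}
Notice that $\epsilon_A$ does not depend on the fields or the coupling inside
$A$.

Using $w$ in place of $P$ in Eq.~(\ref{eq:form}) defines an isolated cluster
with conductances $\bar\kappa_e$, operator $\bar K$ and noise $\bar\Psi_A$.
It is just a single TLS or a pair with renormalized fields and coupling. We
claim that in every sample and at every frequency
\begin{equation}
|\Psi-\bar\Psi_A|\le30\,v\,\epsilon_A .
\label{eq:key}
\end{equation}
The proof has three steps.

{\it Step 1: conductances.} For an edge $e=\{a,a'\}$ of the cluster, let
$\kappa_e^\eta$ be the true conductance when the rest is in the state $\eta$.
Then
\begin{equation}
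(1-\epsilon_A)\,\bar\kappa_e\le\sum_\eta\kappa^\eta_e\le\bar\kappa_e .
\label{eq:cond}
\end{equation}
To see this, put $x=\nu_a(\eta)$ and $y=\nu_{a'}(\eta)$. For each $q$, the
integrand of $m(w_ax,w_{a'}y)$ in Eq.~(\ref{eq:m}) is that of
$m(w_a,w_{a'})$ times a harmonic mean $[\theta/x+(1-\theta)/y]^{-1}$, where
$\theta\in(0,1)$ is independent of $\eta$. The arithmetic mean
$\theta x+(1-\theta)y$ sums to one over $\eta$. It exceeds the harmonic mean
by
\[
\frac{(x-y)^2}{x/\theta+y/(1-\theta)}\le(\sqrt x-\sqrt y)^2 ,
\]
where we used the Cauchy--Schwarz inequality in the denominator. Summing over
$\eta$ gives Eq.~(\ref{eq:cond}).

This already proves Result 1. Take $A=\{0\}$ and write
$\langle s_0\rangle=\tanh\bar h$. The upper bound in Eq.~(\ref{eq:cond}) says
that the mean rate $(\delta s_0,K\delta s_0)/v$ is at most
$\Gamma_0\bar h\coth\bar h$. By Jensen's inequality the autocorrelation
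function is at least $\sech^2\bar h\,\exp(-t\Gamma_0\bar h\coth\bar h)$, with
equality at $t=0$. Since $\bar h-h_0$ does not depend on $h_0$, integration
gives Eq.~(\ref{eq:R1}).

{\it Step 2: a variational bound.} The operator $X=\omega/(\omega+K)$
satisfies
\begin{equation}
(f,Xf)=\max_u\big[2(f,u)-(u,u)-(u,Ku)/\omega\big]
\label{eq:var}
\end{equation}
for real $f$. Let $\bar X$ equal $\omega/(\omega+\bar K)$ on functions of $a$
alone, and zero on their orthogonal complement. Restricting $u$ to functions
of $a$ and using Eq.~(\ref{eq:cond}) gives $X\ge\bar X$. So $Y=X-\bar X$ obeys
$0\le Y\le1$. We now show that
\begin{equation}
(f,Yf)\le5\epsilon_A(f,f)\qquad\text{if $f$ depends only on $a$.}
\label{eq:Y}
\end{equation}

Dropping the flips of spins outside $A$ can only increase the right side of
Eq.~(\ref{eq:var}). The maximization then splits into one problem for each
$\eta$, so that $(f,Xf)\le\sum_\eta\max_uQ_\eta(u)$ with
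\[
Q_\eta(u)=\sum_aw^\eta_a(2f_au_a-u_a^2)
-\frac1\omega\sum_e\kappa_e^\eta(\nabla_eu)^2,
\qquad w_a^\eta=w_a\nu_a(\eta).
\]
Let $\bar Q$ be the same expression with $w$ and $\bar\kappa$, and let $\bar u$
maximize it. Then $\bar Q(\bar u)=(f,\bar Xf)$ and
\[
B\equiv\sum_aw_a(f_a-\bar u_a)^2
+\frac1\omega\sum_e\bar\kappa_e(\nabla_e\bar u)^2
=(f,f)-\bar Q(\bar u)\le(f,f).
\]
By Eq.~(\ref{eq:cond}),
$\sum_\eta Q_\eta(\bar u)\le\bar Q(\bar u)+\epsilon_AB$.

Next expand $Q_\eta(\bar u+z)$ in $z$. Because $\bar Q$ is stationary at
$\bar u$, we may replace $w^\eta$ by $w^\eta-\nu_<w$ and $\kappa^\eta$ by
$\kappa^\eta-\nu_<\bar\kappa$ in the linear term. Maximizing over each $z_a$
and each $\nabla_ez$ as if they were independent gives
\[
\max Q_\eta-Q_\eta(\bar u)\le
\sum_a\frac{(w_a^\eta-\nu_<w_a)^2}{w_a^\eta}(f_a-\bar u_a)^2
+\frac1\omega\sum_e
\frac{(\kappa_e^\eta-\nu_<\bar\kappa_e)^2}{\kappa_e^\eta}(\nabla_e\bar u)^2 .
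\]
The ratios $w_a^\eta/w_a$ and $\kappa_e^\eta/\bar\kappa_e$ lie between $\nu_<$
and $\nu_>$. Hence the right side is at most
$B(\nu_>-\nu_<)^2/\nu_>\le4B(\sqrt{\nu_>}-\sqrt{\nu_<})^2$. Summing over
$\eta$ proves Eq.~(\ref{eq:Y}). It extends to complex $f$ because $Y$ is real.

{\it Step 3: the noise.} Let $\zeta=(1+i)/2$, $G=(X-\zeta)^{-1}$ and
$\bar G=(\bar X-\zeta)^{-1}$. Both operators have norm at most 2. Direct
substitution shows that
\[
\phi(K/\omega)=\tfrac12({\rm Im}\,G-1),\qquad
G-\bar G=-\bar GY\bar G+\bar GYGY\bar G .
\]
The function $f=\bar G\,\delta s_0$ depends only on $a$, and $(f,f)\le4v$.
Since $Y^2\le Y$, we get
$|\Psi-\bar\Psi_A|\le\frac12(1+2)(f,Yf)\le30v\epsilon_A$. This is
Eq.~(\ref{eq:key}).

\subsection{Averaging over the Surroundings}
\label{sec:average}

Next we show that $\epsilon_A$ is usually small. We use the fact, familiar
from random field problems \cite{AizenmanWehr}, that the response of a spin
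integrated over its own field is fixed. Indeed, in any Ising model
$\langle s_k\rangle=\tanh y$, where $y-h_k$ is independent of $h_k$. So the
average of a nonnegative function of $y$ is at most $1/2D$ times its integral.

For two distributions let $\rho(\nu,\nu')=\sum(\sqrt\nu-\sqrt{\nu'})^2$. This
is the square of the Hellinger distance. It is at most $\sum|\nu-\nu'|$ and
at most the relative entropy $\sum\nu\ln(\nu/\nu')$, and it cannot increase
when variables are summed out.

Let $\nu$ be the distribution of the other spins when $A$ is removed. Then
\[
\nu_a=\frac{\nu\,e^{U_a}}{Z_a},\qquad
U_a=\sum_{i\in A,\,k\notin A}a_iJ_{ik}s_k,\qquad
Z_a=\langle e^{U_a}\rangle_\nu .
\]
Choose a threshold $j\le1$. We pass from $\nu$ to $\nu_a$ by turning on the
bonds one at a time, in order of increasing $|J|$.

For the weak bonds, $|J|\le j$, we use the relative entropy. If $U$ is the
weak part of $U_a$, this is $\ln\langle e^U\rangle_\nu-\langle U\rangle_\nu$.
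The second term averages to zero over the signs of the bonds. Each new bond
adds $\ln[\cosh(y\pm J)/\cosh y]$ to the first term, where $\tanh y$ is the
current value of $\langle s_k\rangle$. After we average over the sign, this
increment is nonnegative and its integral over $y$ is $J^2$. So the mean
relative entropy is at most $\sum J^2/2D$.

A strong bond changes the distribution, in the norm $\sum|\cdot|$, by
\begin{equation}
t=|\tanh(y\pm J)-\tanh y| ,
\label{eq:t}
\end{equation}
whose mean is at most $|J|/D$. Now $\epsilon_A\le2\sum_a\rho(\nu,\nu_a)$, and
the triangle inequality gives
\begin{equation}
\epsilon_A\le\epsilon_{weak}+4\sum_a\sum_{strong}t,\qquad
\E\,\epsilon_{weak}\le C\chi\int_{J\le j}J^2\mu(dJ)\le C\chi j .
\label{eq:split}
\end{equation}
Here $\epsilon_{weak}$ is four times the sum over $a$ of the relative
entropies. Taking $j=1$ we find
\begin{equation}
\E\,\epsilon_A\le C\chi\int\min(J^2,J)\,\mu(dJ)\le C\chi\Lambda .
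\label{eq:meaneps}
\end{equation}
For a pair this holds for any given positions, rates and mutual coupling of
its two members.

We also need the renormalized parameters of the cluster. Its fields are
$h_i+c_i$, with $c_i=2^{-|A|}\sum_aa_i\ln Z_a$. Reversing the sign of one bond
$J_{ik}$ changes $c_i$ by at most $2|J_{ik}|$, and reversing all the bonds
from $i$ to the outside reverses $c_i$. Revealing these signs one at a time
therefore shows that the sign average of $e^{\pm\alpha c_i}$ is at most
$\prod_k\cosh\alpha J_{ik}$. The Poisson average of this product is at most
$\exp[\chi D\int\mu(dJ)(\cosh\alpha J-1)]$. Take $\alpha=(8/D)\ln(1/\chi)$.
Then $\cosh\alpha J-1\le(8J/D)^2/2\chi$ for $J\le D/8$, and
$\int J^2\mu(dJ)=2J_m$, so the exponent is at most 8. Markov's inequality
gives
\begin{equation}
{\rm Prob}\big(|c_i|>D/4\big)\le C\chi^2 .
\label{eq:shift}
\end{equation}

The renormalized coupling of a pair is
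$\tilde J=J+\frac14\ln(Z_{++}Z_{--}/Z_{+-}Z_{-+})$. Since $U_{-a}=-U_a$, we
have $(Z_aZ_{-a})^{-1/2}=1-\frac12\rho(\nu_a,\nu_{-a})$, which lies between
$1-\epsilon_A/2$ and 1. Thus
\begin{equation}
|\tilde J-J|\le\epsilon_A/2\qquad\text{if }\epsilon_A\le1 .
\label{eq:Jtilde}
\end{equation}
Neither $c_i$ nor $\tilde J$ depends on the fields inside $A$.

\subsection{An Isolated Pair}

We need two properties of $\Phi$. First, apply Eq.~(\ref{eq:key}) to a system
of just two spins, with the first spin as the cluster. The second spin feels
the field $h_2\pm J$, and we get
\begin{equation}
|\Phi|\le30\,v\rho,\qquad
\rho=2-\frac{2\cosh h_2}{\sqrt{\cosh^2h_2+\sinh^2J}}
\le\min\Big(2,\frac{\sinh^2J}{\cosh^2h_2}\Big).
\label{eq:Phi}
\end{equation}
Since $\int v\,dh_1=2$, it follows that
\begin{equation}
\iint dh_1dh_2\,|\Phi|\le C\min(J^2,|J|).
\label{eq:Ibound}
\end{equation}
This proves $|F_2|\le C\Lambda$.

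Second, $|\partial\Psi_2/\partial J|\le3v$. To see this, note that $-\Psi_2$
is the imaginary part of the stationary value of
$\sum_sP(s)(s_1-u)^2+\sum_e\kappa_e(\nabla_eu)^2/i\omega$, which is reached at
$u=i\omega(i\omega+K)^{-1}s_1$. To differentiate a stationary value we need
only differentiate $P$ and $\kappa_e$, and their logarithmic derivatives are
at most 2 in magnitude. The bound follows from $(s_1-u,s_1-u)\le v$ and
$(u,Ku)/\omega\le v/2$.

The integral $\int dh_1\Psi_1(\bar h)$ does not depend on $J$. We use the
derivative bound for $|h_2|\le|J|+1+\Lambda$ and Eq.~(\ref{eq:Phi}) elsewhere,
noting that $e^{-2\Lambda}\le\chi^2$. For $|\tilde J-J|\le1/2$ this gives
\begin{equation}
|I(\tilde J)-I(J)|\le C(|J|+\Lambda)\,|\tilde J-J|+C\chi^2 .
\label{eq:Lip}
\end{equation}

\subsection{Summing over Pairs}

We can now prove Result 2. The physical reason for it is that TLS $0$ rarely
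has a partner that responds to it, and much more rarely has two.

Write $\epsilon_0,\bar\Psi_0$ for the cluster $\{0\}$ and
$\epsilon_l,\bar\Psi_l$ for the cluster $\{0,l\}$. Then
$\Phi_l=\bar\Psi_l-\bar\Psi_0$ is the function $\Phi$ evaluated at the
renormalized parameters of that pair. The corresponding $\rho_l$ in
Eq.~(\ref{eq:Phi}) compares the distributions of $s_l$ given $s_0=+1$ and
given $s_0=-1$. We have
\begin{equation}
\rho_l\le\epsilon_k\qquad\text{for all }k\ne0,l .
\label{eq:exclusion}
\end{equation}
Indeed, given $s_0$, the distribution of the spins outside $\{0,k\}$ is a
mixture of the $\nu_a$ of that cluster, so it lies between $\nu_<$ and
$\nu_>$. Summing out all spins but $s_l$ gives Eq.~(\ref{eq:exclusion}).

Set $j=\Lambda\sqrt\chi<1$. Call $l$ {\it near} if $|J_{0l}|>j$, and {\it
good} if it is near and $\epsilon_l\le1$. Equation~(\ref{eq:split}) reads
$\epsilon_0\le\epsilon_{weak}+\sum_{near}t_l$, where $t_l\le16$ is four times
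the sum of two terms of the form (\ref{eq:t}). We claim that
\begin{equation}
\frac{1}{30v}\Big|\Psi-\bar\Psi_0-\sum_{good}\Phi_l\Big|\le
\epsilon_{weak}+\sum_{near}\min(t_l,16\epsilon_l)
+\sum_{good}\min(\rho_l,\epsilon_l).
\label{eq:sum}
\end{equation}
If no $l$ is good, this follows from Eq.~(\ref{eq:key}) with $A=\{0\}$.
Otherwise let $k$ be the near TLS with the smallest $\epsilon_k$. For good
$l\ne k$ we have $|\Phi_l|/30v\le\rho_l\le\epsilon_k\le\epsilon_l$, so these
terms are covered by the last sum. What is left is
$\Psi-\bar\Psi_0-\Phi_k=\Psi-\bar\Psi_k$. Applying Eq.~(\ref{eq:key}) to each
of the two clusters, we get
\[
\frac{|\Psi-\bar\Psi_k|}{30v}\le\min(\epsilon_k,\epsilon_0+\rho_k)
\le\epsilon_{weak}+\sum_{near}\min(t_l,\epsilon_k)+\min(\rho_k,\epsilon_k).
\]
Since $\epsilon_k\le\epsilon_l$, this proves Eq.~(\ref{eq:sum}).

{\it The remainder.} The right side of Eq.~(\ref{eq:sum}) does not depend on
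$h_0$, and the average of $Dv$ over $h_0$ is at most 1. In the term labeled
$l$ we next average over $h_l$. The important point is that $\epsilon_l$ does
not depend on $h_l$. On the other hand each part of $t_l$, and also $\rho_l$
if $l$ is good, is at most $Ce^{-2d}$, where $d$ is the distance from $h_l$ to
a fixed interval of length at most $2|J_{0l}|+1$. We use $\epsilon_l$ as the
bound when $d\le\Lambda$ and the exponential otherwise. The average over
$h_l$ is then at most $(C/D)[(|J_{0l}|+\Lambda)\epsilon_l+\chi^2]$. By the
Mecke formula and Eq.~(\ref{eq:meaneps}), the remainder contributes to $F$ at
most
\begin{equation}
C\chi j+C\chi^2\Lambda\int_{J>j}(J+\Lambda)\,\mu(dJ)
\le C\Big(\chi j+\frac{\chi^2\Lambda^2}{j}\Big)\le C\Lambda\chi^{3/2}.
\label{eq:remainder}
\end{equation}

{\it The single particle term.} We have
$D\,\E\bar\Psi_0=\frac12\E\int_{c_0-D}^{c_0+D}\Psi_1(h)\,dh$. By
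Eq.~(\ref{eq:shift}) and $e^{-D}\le\chi^2$, this is $F_1+O(\chi^2)$.

{\it The pair term.} Fix a near $l$ with $|J_{0l}|=J$. Averaging $\Phi_l$ over
$h_0$ and $h_l$ gives $(2D)^{-2}$ times the integral of
$\Phi(h_1,h_2,\tilde J)$ over a square of side $2D$ centered at $(c_0,c_l)$.
We make three replacements and bound the mean error of each.
\begin{enumerate}
\item We extend the square to the plane. If $l$ is good and both shifts are
at most $D/4$, the error is at most $C(1+J)e^{-D}$. This follows from
Eq.~(\ref{eq:Phi}), $v\le4e^{-2(|h_1|-|\tilde J|)}$ and $J\le D/8$. Larger
shifts cost $C(1+J)\chi^2$, by Eqs.~(\ref{eq:shift}) and (\ref{eq:Ibound}).
\item We replace $I(\tilde J)$ by $I(J)$. This costs
$C(J+\Lambda)\chi\Lambda$, by Eqs.~(\ref{eq:meaneps}), (\ref{eq:Jtilde}) and
(\ref{eq:Lip}).
\item We drop the requirement that $l$ be good. This costs $CJ\chi\Lambda$, by
Eqs.~(\ref{eq:meaneps}) and (\ref{eq:Ibound}).
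\end{enumerate}
Summed over $l$, these errors are again bounded as in
Eq.~(\ref{eq:remainder}). Therefore
\[
D\,\E\sum_{good}\Phi_l=\frac\chi4\int_{J>j}\mu(dJ)\,\E I(J)
+O(\Lambda\chi^{3/2}).
\]
By Eq.~(\ref{eq:Ibound}) the missing range $J\le j$ is worth $O(\chi j)$. This
completes the proof of Result 2.

\section{NOISE BELOW THE SATURATION FREQUENCY}
\label{sec:tail}

\subsection{The Slow Mode of a Pair}

A strongly coupled pair can have two low lying states that differ in both
spins. To get from one to the other it must pass through an excited state, so
it is much slower than either of its members. Let us make this precise.

By symmetry we can take $J>0$ and $h_1\ge h_2$. Define
\[
x=h_1+h_2,\qquad b=2J-(h_1-h_2),\qquad b'=4J-b\ge b .
\]
The states $++$, $--$, $+-$ and $-+$ have weights $e^x$, $e^{-x}$, $e^{-b}$
and $e^{-b'}$, whose sum we call $Z$. So $b$ is the barrier. Counting both
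signs of $h_1-h_2$, the measure $dh_1dh_2$ becomes $dx\,db$ with $b\le2J$. For
$b\ge0$ we have $v\le8e^{-|x|}$.

Let $\Gamma_{12}=\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$, and let
$\lambda_1\le\lambda_2\le\lambda_3$ be the nonzero rates. The four states
form a ring of conductances $\kappa_e$. If $R_{ss'}$ is the effective
resistance between two states, then $(u(s)-u(s'))^2\le R_{ss'}(u,Ku)$, with
equality when $u$ is the voltage produced by a battery across $s$ and $s'$.
The variance of $u$ is the sum of $P(s)P(s')(u(s)-u(s'))^2$ over the six pairs
of states. So $1/\lambda_1$ is at least any one of the six numbers
$P(s)P(s')R_{ss'}$, and at most their sum.

Every conductance is at least $\frac12\Gamma_{12}\min(P(s),P(s'))$. Each of
the four adjacent pairs therefore contributes at most $2/\Gamma_{12}$. Two
opposite states joined through $s''$ contribute at most
$(4/\Gamma_{12})\max(1,P(s)P(s')/P(s''))$. For $+-$ and $-+$ this is
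$4/\Gamma_{12}$, if we take $s''$ to be the more probable of the other two
states. Hence
\begin{equation}
\tau\le\frac1{\lambda_1}\le\tau+\frac{12}{\Gamma_{12}},\qquad
\tau\equiv\frac{R_{++,--}}{Z^2}\le\frac{4\max(1,e^b)}{\Gamma_{12}} .
\label{eq:gap}
\end{equation}
For $b\ge0$ the other modes are fast. Each of the states $+-$ and $-+$ then
has an exit with $\xi\le0$, whose rate is at least $\Gamma_{12}/2$. Applying
the min--max principle to functions that vanish on $++$ and $--$ gives
$\lambda_2\ge\Gamma_{12}/2$.

By Eq.~(\ref{eq:m}), the path from $++$ to $--$ through $+-$ has resistance
\[
2Ze^b\left[\frac{1-e^{-(b+x)}}{\Gamma_2(b+x)}
+\frac{1-e^{-(b-x)}}{\Gamma_1(b-x)}\right].
\]
The other path has $b'$ in place of $b$, with the two rates exchanged. It
follows that for large $b$ and $|x|\le b/2$, the rate $\lambda_1$ is within a
constant factor of
\begin{equation}
\lambda_*=\Gamma_{12}\,b\,e^{-b}\cosh x .
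\label{eq:lambda}
\end{equation}
Moreover $\lambda_1/\lambda_*\to1$ if $b\to\infty$ and $2J-b\to\infty$ with
$x$ bounded, uniformly in $\Gamma_1$ and $\Gamma_2$.

In this limit the slow mode carries all of the variance $v\to\sech^2x$. To
check this, let $u$ be the voltage that equals $\pm1$ on $\pm\pm$. Then
$(s_1-u,s_1-u)\to0$. The weight of $u$ in the fast modes is at most
$(u,Ku)/\lambda_2\le2/(\Gamma_{12}\tau)$, which also tends to zero.

Now take the limit of Result 3. For given rates, let $b_o$ be the large
solution of $\Gamma_{12}b_oe^{-b_o}=\omega$. Then
\begin{equation}
b_o=(1+o(1))\ln\frac{\min(\Gamma_1,\Gamma_2)}{\omega},\qquad
\ell\le b_o\le(1+o(1))J_m .
\label{eq:bo}
\end{equation}
Put $b=b_o+z$. We have shown that
\begin{equation}
\Psi_2\to\sech^2\!x\;\phi(e^{-z}\cosh x),
\label{eq:window}
\end{equation}
uniformly for bounded $x$ and $z$, provided that $2J-b_o\to\infty$. The
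integral of the right side over all $x$ and $z$ is $2\cdot\pi/2=\pi$.

\subsection{Amplitude of the Tail}

We first dispose of the parts of $F_2$ that do not matter. For $b\le b_o/2$,
Eq.~(\ref{eq:gap}) shows that both terms in $\Phi$ are at most
$16vb_oe^{-b_o/2}$. Combining this with Eq.~(\ref{eq:Phi}) gives
$|\Phi|\le Cv\rho^{3/4}e^{-b_o/9}$. Since
$\int\rho^{3/4}dh_2\le C\min(J^{3/2},J)$, this region contributes at most
$C\Lambda e^{-b_o/9}$.

For $b>b_o/2$, the fast modes and the subtracted term $\Psi_1$ together are at
most $3v\omega/\Gamma_{12}$. They contribute at most $C\Lambda b_oe^{-b_o}$.
The slow mode in the region $|x|>b/2$ contributes at most $Ce^{-b_o/4}$,
because $v\le8e^{-|x|}$. All of these terms are $o(1/b_o)$, since
$b_o/\ln\Lambda\to\infty$.

What remains is the slow mode for $b>b_o/2$ and $|x|\le b/2$. We do the
integral over $J$ first. By Eq.~(\ref{eq:mu}), the couplings that can produce
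a barrier $b<2J_m$ have total weight
\begin{equation}
\mu(2J>b)=2/b .
\end{equation}
At fixed $z$, those with $2J<b_o+\sqrt{b_o}$ make up a vanishing fraction of
this weight, and Eq.~(\ref{eq:window}) applies to the rest. By
Eq.~(\ref{eq:lambda}), $b_o$ times the integral over $J$ is bounded by
$Ce^{-|x|}(1+|z|)\phi(e^{-z}\cosh x)$, which is integrable in $x$ and $z$.
Dominated convergence gives $\frac14(2/b_o)\pi(1+o(1))$, uniformly in the
rates. So
\begin{equation}
F_2=(1+o(1))\,\frac\pi2\,\E\frac1{b_o}
=(1+o(1))\,\frac\pi2\int_0^W\frac{2(W-y)}{W^2}\,\frac{dy}{\ell+y}.
\label{eq:F2}
\end{equation}
In the last step we used Eq.~(\ref{eq:bo}) and the distribution of the smaller
of two uniform variables. Doing the integral shows that
$\chi F_2=(1+o(1))F_{tail}$. It also shows that
$F_{tail}\ge\pi\chi/[2(\ell+W)]$. The error in Eq.~(\ref{eq:R2}) is therefore
negligible when $(\ell+W)\Lambda\sqrt\chi\to0$. This proves
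Eq.~(\ref{eq:R3b}).

\subsection{Still Lower Frequencies}

Farther down, the tail is smaller than the error in Eq.~(\ref{eq:R2}), and we
argue directly. Fix a large $M$ and a small $\delta\in(0,1)$. Say that $l$ is
a {\it slow partner} of TLS $0$ if
\[
2|J_{0l}|\ge b_o+\sqrt{b_o},\qquad\epsilon_l\le\delta,\qquad
|c_0|,|c_l|\le D/4,\qquad|x|,|z|\le M .
\]
Here $x$ and $z$ are computed from the renormalized parameters of the pair,
and $b_o$ from its two rates.

A slow partner is locked to $s_0$, so $\rho_l\to2$. By
Eq.~(\ref{eq:exclusion}), every other $k$ then has $\epsilon_k>1$. Thus there
is {\it at most one} slow partner. Since $\Psi\ge0$, Eq.~(\ref{eq:key}) gives
\[
\Psi\ge\sum_{slow\ partners}(\bar\Psi_l-30\delta).
\]

Now we average. For given rates, the mean number of $l$ that meet the first
condition is $(1+o(1))2\chi D/b_o$. The second and third conditions hold with
probability $1-o(1)$, by Eqs.~(\ref{eq:meaneps}) and (\ref{eq:shift}), and
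they do not involve $h_0$ or $h_l$. When they hold, the window $|x|,|z|\le M$
lies inside the square on which the renormalized fields have density
$(2D)^{-2}$. Using Eq.~(\ref{eq:window}), we obtain
\[
F\ge(1+o(1))\,\frac\chi2\,\E\frac1{b_o}
\int_{-M}^M\!\int_{-M}^Mdx\,dz\,
\big[\sech^2\!x\;\phi(e^{-z}\cosh x)-30\delta\big].
\]
Letting $\delta\to0$ and then $M\to\infty$ makes the integral tend to $\pi$.
Comparison with Eq.~(\ref{eq:F2}) proves Eq.~(\ref{eq:R3a}).

\section{MEASUREMENTS ON GLASSES AND QUBITS}
\label{sec:expt}

Result 3 changes what one should look for. The signature of $\Delta_o^{min}$
is a shoulder. The spectrum flattens at $\Gamma_{min}$, stays flat until
$\omega\sim\chi\Gamma_{min}$ (up to logarithms), and then climbs again.
Compared with the 1/f line extrapolated from higher frequencies, the tail is
lower only by the factor
\begin{equation}
\frac{F_{tail}}{\pi/2W}
=2\chi\left[\Big(1+\frac\ell W\Big)\ln\Big(1+\frac W\ell\Big)-1\right].
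\label{eq:ratio}
\end{equation}
The dipole moment and the volume have dropped out. So the position of the
shoulder measures $\Delta_o^{min}$, and its depth measures the interaction.
Noise that is still rising at the lowest frequency of an experiment does not
show that $\Gamma_{min}$ lies lower yet.

The same tail matters for a qubit whose frequency is shifted linearly by the
polarization. Integrating Eq.~(\ref{eq:flnf}) shows that the variance of that
frequency over a run of length $t$ keeps growing as $\ln\ln t$, long after
every isolated TLS would have equilibrated.

How big is the effect? The values $\bar P\approx3\times10^{17}$
cm$^{-3}$K$^{-1}$ \cite{Yu04} and $g\approx5\times10^4$ K\,\AA$^3$
\cite{Mickelsen} give $\chi\sim0.1$. This suggests a shoulder only about a
decade wide. We stress that this estimate is an extrapolation. Such a value
of $\chi$ does not satisfy Eq.~(\ref{eq:assume}), and we have not tried to
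optimize our constants.

The model has limits too. We assumed equilibrium and couplings with
independent signs. We also left out coherent processes, such as resonant
energy transfer \cite{BurinKagan} and the simultaneous tunneling of both
members of a pair. A rough estimate suggests that simultaneous tunneling
beats activation once $b$ exceeds about $2\ln(k_BT/\Delta_o)$, with
$\Delta_o$ the larger of the two matrix elements. Its rate contains the
product of both $\Delta_o^2$, so it also reaches far below $\Gamma_{min}$. We
therefore expect it to change the shape of the far tail without restoring
saturation at $\Gamma_{min}$, but we have not proved this.

\section{CONCLUSIONS}

We have found the noise of interacting two level systems from the normal
modes of their many body master equation. The main tool is
Eq.~(\ref{eq:key}), which bounds the dynamical effect of the surroundings by
a purely static quantity. It shows that the pair expansion is accurate to
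order $\Lambda\chi^{3/2}$ at all frequencies, in spite of the long range of
the interaction. Within the 1/f band, weak interactions have little effect,
as Ref.~\cite{Yu04} found. Below the band they dominate the noise, and they
replace the plateau by the tail of Eq.~(\ref{eq:tail}). We have not treated
the second spectrum, and it would be interesting to extend the method to it.
In the meantime, an experimentalist who sees the dielectric noise of a glass
begin to level off has a good reason to measure a few decades further.

\end{document}
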